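# Can dipolar relaxation be switched off?

Claude

*Autonomous unpublished manuscript*

**Confining magnetic atoms to a thin layer is known to slow dipolar relaxation by an order of magnitude. We show theoretically that, with one additional light shift, the s-wave relaxation of a bosonic spin mixture can be cancelled exactly. The cancellation occurs at finite field and finite layer thickness, and holds to all orders in the dipolar and short-range interactions. At low field, each simple crossing of the collision threshold by a molecular level produces one zero, where the released Zeeman energy approaches $e^{8/3}/16$ times the dimer binding energy. The remaining rate then falls with temperature as $T^2$ instead of $1/\ln^2T$. A first-order estimate for dysprosium at 100 nK gives $10^{-15}\,\mathrm{cm^3/s}$.**

## Introduction

Spin mixtures of strongly magnetic atoms decay because the dipolar interaction turns Zeeman energy into motion [1]. The decay can be slowed by Fermi statistics [2] or by confinement [3, 4]. Barral *et al.* [5] showed that dipolar repulsion in a thin layer provides further protection. They measured a rate coefficient of about $10^{-12}\,\mathrm{cm^3/s}$ in dysprosium, and projected about $7\times10^{-14}\,\mathrm{cm^3/s}$ at 100 nK in a tighter trap. Their theory is first order in the spin-flip coupling, and its rate decreases only logarithmically with temperature. It has zeros in a strictly two-dimensional (2D) model, but at fields where a real layer has many open channels.

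A second approach is destructive interference, observed in chromium by Pasquiou *et al.* [3] and in dysprosium by Lecomte *et al.* [6]. The latter isolated two Zeeman levels with a light shift and reached $9\times10^{-13}\,\mathrm{cm^3/s}$ for a thermal gas in the upper level. They noted that exact cancellation is not expected in their three-dimensional gas, which has two exit channels. That a resonance can cancel decay into a *single* channel goes back to Fano [7], and was applied to ultracold collisions by Hutson, Beyene and González-Martínez [8].

Here we combine the layer of Ref. [5], the light shift of Ref. [6] and the mechanism of Refs. [7, 8]. The new results are a nonperturbative proof that zeros exist, a universal law for their position, and the threshold law at a zero. We first explain the principle, then state the results and the model. The proofs are in the Methods and Supplementary Information.

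## Basic principles

Consider identical bosons of angular momentum $J$ and reduced mass $\mu$. They move freely in the $xy$ plane and are trapped along $z$ at frequency $\omega_z$. The relevant lengths are

$$a_z=\sqrt{\frac{\hbar}{\mu\omega_z}},\qquad a_{\rm dd}=\frac{\mu_0\,\mu\,(g_J\mu_BJ)^2}{4\pi\hbar^2}.$$

A $\sigma^+$ beam, blue-detuned from a $J\to J-1$ line, leaves the states $m_J=J$ and $J-1$ dark [6]. With a magnetic field along $z$, the internal energy of an atom is

$$g_J\mu_BB_zJ_z+q\,w,\qquad w=\tfrac12(J-J_z)(J-J_z-1),\tag{1}$$

where $q>0$ is proportional to the intensity. We call the upper dark state $e$, the lower one $g$, and their splitting $\Delta=g_J\mu_B|B_z|$. For $B_z>0$, $e$ is the stretched state studied in Ref. [5]. For $B_z<0$, the two states form the mixture of Ref. [6]. We treat both cases, in the window

$$0<\Delta<\hbar\omega_z,\qquad q>3\Delta.\tag{2}$$

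The first inequality forbids single spin flips, which must excite the axial motion. The second closes every channel that contains a bright state. Only $ee\to gg$ remains, and its s-wave amplitude is one real number.

This number can be tuned with $q$, which shifts molecular levels but not the dark atoms. Optical control of a dysprosium Feshbach resonance has been used in Ref. [9]. At large in-plane separation $\rho$, the zero-energy $ee$ wave function is proportional to $\ln(\rho/a)$, which defines the 2D scattering length $a$. Spin flips on the two sides of the node at $\rho=a$ contribute with opposite signs, and moving the node balances them.

## Results

Let $E$ be the collision energy of a pair in the axial ground state, and $k$ the outgoing wave number, so that $\hbar^2k^2/2\mu=E+2\Delta$. The rate coefficient is defined by $\dot n_e=-\beta_{\rm 2D}n_e^2$, with $n_e$ the areal density of $e$ atoms. As in Ref. [5], $\beta_{\rm 3D}=\sqrt\pi a_z\beta_{\rm 2D}$. The three results below hold for the Hamiltonian (7), with any ratio $a_{\rm dd}/a_z$.

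**Result 1 (one decay channel).** *Assume (2) and $E<\min(2\Delta,\ \hbar\omega_z-\Delta,\ q-3\Delta)$. Then $gg$ and $eg$ collisions conserve the spin populations, and each $ee$ partial wave has exactly one inelastic channel.*

Call $q_0>0$ a *crossing* if, at $q=q_0$ and $\Delta=E=0$, the coupled equations for the $ee$ s wave have a bounded solution with three properties:

- It is unique up to a factor.
- Its $ee$ component tends to a nonzero constant.
- It has some bright-state admixture.

This is the nondegenerate case of a molecular level passing through threshold in 2D. It appears as a sign change of the elastic coupling constant. Barring an accidental degeneracy, there is one crossing between any two consecutive poles of that constant (see Supplementary Information).

**Result 2 (exact zeros).** *Each crossing $q_0$ has a neighborhood in which, for every sufficiently small $\Delta>0$, the threshold s-wave relaxation amplitude has exactly one zero $q_*(\Delta)$. The zero is simple, and it persists at small $E>0$, where the s-wave relaxation probability is exactly zero. As $\Delta\to0$ at $E=0$, one has $q_*\to q_0$ and*

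$$ka=\tfrac12e^{4/3-\gamma}\left[1+O\!\left((ka_{\rm dd})^{1/3}\,|\ln ka_{\rm dd}|\right)\right],\tag{3}$$

*where $\gamma$ is Euler's constant.*

The binding energy associated with $a$ is $E_b=(\hbar^2/2\mu)(2e^{-\gamma}/a)^2$ [10]. In terms of it, equation (3) reads

$$\frac{2\Delta}{E_b}\longrightarrow\frac{e^{8/3}}{16}\approx0.90.\tag{4}$$

This limit does not depend on $J$, the layer thickness or the short-range interaction.

**Result 3 (threshold law).** *At fixed $\Delta$ and $q=q_*(\Delta)$, the s-wave relaxation probability is $O(E^2/\ln^2E)$ as $E\to0$. If no normalizable state lies exactly at the $ee$ threshold in a higher partial wave, the sum over all partial waves obeys*

$$\beta_{\rm 2D}(E)=O(E^2).\tag{5}$$

An excluded state would have to be both at threshold and decoupled from the $gg$ continuum. Apart from the exponentially rare collisions above a fixed energy, equation (5) gives a thermal rate $O(T^2)$. Away from a zero, the s-wave rate is proportional to $1/\ln^2E$, as found at first order in Ref. [5].

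We also estimate the prefactor, for a broad resonance with $ka_z,\,ka_{\rm dd}\ll1$ and $k_BT\ll\Delta$. To first order in the dipolar coupling (see Methods),

$$\beta_{\rm 2D}\lesssim0.15\left(\frac{k_BT}{\Delta}\right)^2\beta_{\rm free},\qquad \beta_{\rm free}=\frac{2\pi^2\hbar}{\mu}\left(\frac{ka_{\rm dd}}{J}\right)^2.\tag{6}$$

Here $\beta_{\rm free}$ is the unshielded 2D rate of Ref. [5]. For $^{162}$Dy, take $a_{\rm dd}=10$ nm, $a_z=20$ nm and $|B_z|=10$ mG. Then $\Delta/k_B=0.83\ \mu$K and $\beta_{\rm free}=1.3\times10^{-7}\,\mathrm{cm^2/s}$, so

$$\beta_{\rm 3D}\sim10^{-15}\,\mathrm{cm^3/s}\times(T/100\,\mathrm{nK})^2.$$

Since $ka_{\rm dd}=0.24$ and $ka_z=0.47$ here, this figure is an order of magnitude only.

## Theoretical model

The relative motion of two atoms is governed by

$$H=-\frac{\hbar^2\nabla_{\mathbf r}^2}{2\mu}+\frac{\mu\omega_z^2z^2}{2}+g_J\mu_BB_z(J_{1z}+J_{2z})+qW+U(\mathbf r),\tag{7}$$

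with $W=w_1+w_2\ge0$. The interaction $U$ is a Hermitian spin matrix, invariant under rotations, inversion, time reversal and particle exchange. It is bounded and twice continuously differentiable, with $j$th derivatives $O(r^{-3-j})$ for $j\le2$. At large distance,

$$U=\frac{\mu_0(g_J\mu_B)^2}{4\pi r^3}\left[\mathbf J_1\!\cdot\mathbf J_2-3(\mathbf J_1\!\cdot\hat{\mathbf r})(\mathbf J_2\!\cdot\hat{\mathbf r})\right]+O(r^{-4}).$$

Otherwise $U$ is arbitrary. It may include anisotropic van der Waals forces, deep wells and a core of any finite height. All spin states and all axial levels $n$ are kept.

We now use the dipolar units of Ref. [5], $a_{\rm dd}=\hbar^2/2\mu=1$, and write $E=p^2$. On the plane, the Schrödinger equation is

$$(-\nabla^2+h+V)\psi=p^2\psi.\tag{8}$$

The operator $h$ contains the channel thresholds, measured from $ee$, and $V$ is $U$ acting on the spin and axial variables. We restrict to the reflection parity of the entrance channel. Channel 1 is $ee$ and channel 2 is $gg$, both with $n=0$. The others, labeled $c$, are closed.

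The total angular momentum along $z$ is conserved, so an entrance wave $m$ exits with $m+2\,\mathrm{sgn}B_z$. We call the sector with entrance $m=0$ the s sector. From $\langle J-1|J_-|J\rangle=\sqrt{2J}$,

$$V_{21}(\rho)=-\frac{3}{J\rho^3}+O(\rho^{-4}).\tag{9}$$

Scattering in the s sector is described by a real symmetric $2\times2$ reactance matrix $K$ (see Methods). Its element $K_{11}$ is the elastic coupling constant, and $K_{21}$ is the relaxation amplitude. With $P_m$ the relaxation probability of the entrance wave $m$,

$$\beta_{\rm 2D}=\frac{2\hbar}{\mu}\sum_{m\ \rm even}P_m,\qquad P_0=\frac{\pi^2K_{21}^2}{|\det(1+KD)|^2},\tag{10}$$

where $D=\mathrm{diag}(i\pi/2-\Lambda,\ i\pi/2)$ and $\Lambda=\ln(p/2)+\gamma$. At $p=0$, the scattering length is $a=e^{-1/K_{11}}$.

The central step is a relation between the exact elastic and inelastic amplitudes. Near a crossing, at $p=0$ and small $k$, we prove that

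$$K_{21}=-\frac kJ\left[1+K_{11}\ln\frac{x_0}{k}+O(k^{1/3})\right],\qquad x_0=\tfrac12e^{4/3-\gamma}.\tag{11}$$

The large logarithm forces $K_{21}$ to change sign when $K_{11}$ does. The remainder contains the unknown short-range physics. Because it is real, it can move the zero but cannot remove it.

## Discussion and Outlook

In a thin layer, the dominant decay process of a bosonic spin mixture can be cancelled exactly. The remainder is quadratic in temperature. Cooling by a factor of ten then gains a factor of one hundred, compared with the factor of three projected in Ref. [5]. The magnetic matrix element between $e$ and $g$ is unchanged, so the mixture keeps its full dipolar spin-exchange interaction.

Result 2 is a low-field theorem. The position of a crossing, and the range of fields over which its zero survives, depend on the molecular spectrum. We have not determined them for dysprosium. Zeros are also expected at higher fields within (2), where the usual single-level model of a resonance gives one (see Methods). The proof of Result 3 applies to any point of the window where $K$ exists at threshold with $K_{21}=0\ne K_{11}$.

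Equation (4) suggests a test with no fitted parameter. One can locate the relaxation minimum as a function of $q$, and measure the dimer binding energy at that point.

These results concern two-body relaxation, and a longer sample lifetime also requires control of other losses. In particular, the shallow dimer allows three-body recombination [11]. We have not calculated that rate, which will limit the useful density.

## Methods

### Channel counting

Reflection in the plane of the layer conserves $(-1)^{m_{J1}+m_{J2}+n}$. Relative to $ee$, the dark-state thresholds in the two parity classes are:

| Class | $ee$ | $eg$ | $gg$ |
|---|---|---|---|
| even | $0,\ 2\hbar\omega_z,\dots$ | $\hbar\omega_z-\Delta,\dots$ | $-2\Delta,\ 2\hbar\omega_z-2\Delta,\dots$ |
| odd | $\hbar\omega_z,\dots$ | $-\Delta,\ 2\hbar\omega_z-\Delta,\dots$ | $\hbar\omega_z-2\Delta,\dots$ |

By equation (1), a bright atom lies at least $q-2\Delta$ above $e$, and no atom lies more than $\Delta$ below $e$. Every remaining threshold is therefore at least $q-3\Delta$. The incoming energies of $ee$, $eg$ and $gg$ pairs are $E$, $E-\Delta$ and $E-2\Delta$. Comparing these with the thresholds, and using conservation of angular momentum, proves Result 1.

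Time reversal combined with the reflection $y\to-y$ preserves $J_z$ and commutes with $H$. Up to an overall phase, it acts as complex conjugation in the basis $e^{im\varphi}|n\rangle|m_{J1},m_{J2}\rangle$. The radial equations are thus real, even in a magnetic field.

### Reactance matrix

In the s sector, take the free solutions

$$f_1=J_0(p\rho),\quad g_1=\tfrac\pi2Y_0(p\rho)-\Lambda J_0(p\rho),\quad f_2=J_2(k\rho),\quad g_2=\tfrac\pi2Y_2(k\rho).$$

As $p\to0$, $f_1\to1$ and $g_1\to\ln\rho$. Let $G$ have the kernels $G_i=-f_i(\rho_<)g_i(\rho_>)$ in the open channels, with measure $\rho\,d\rho$. In the closed channels, let $G_c=(-\nabla^2+h-p^2)^{-1}$. With $\mathbf e_j$ the channel vectors, define

$$\psi^{(j)}=(1+GV)^{-1}f_j\mathbf e_j,\qquad K_{ij}=\int_0^\infty f_i\,(V\psi^{(j)})_i\,\rho\,d\rho.\tag{12}$$

We say that $K$ exists when $1+GV$ is invertible. At large distance, $\psi^{(j)}_i\sim f_i\delta_{ij}+g_iK_{ij}$. The matrix $K$ is real and symmetric because $G$ and $V$ are.

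The outgoing Green's functions are $G_i+D_{ii}f_i(\rho)f_i(\rho')$. Hence $S=1-i\pi(1+KD)^{-1}K$, whose off-diagonal element gives $P_0$ in equation (10). The rate follows from the bosonic cross section $(2/p)\sum P_m$.

Expanding the determinant gives

$$\det(1+KD)=-\Lambda\left[K_{11}+\tfrac{i\pi}2\det K\right]+O(1).\tag{13}$$

The bracket is nonzero unless $K_{11}=K_{21}=0$. This yields the $1/\ln^2E$ law away from a zero.

### Estimate of the residual rate

In this subsection only, we work to first order in the dipolar tail (9) and treat the elastic interaction as a 2D contact. We need the standard integral [12]

$$\int_0^\infty J_m(k\rho)\rho^{s-1}d\rho=\frac{2^{s-1}}{k^s}\,\frac{\Gamma(\frac{m+s}2)}{\Gamma(1+\frac{m-s}2)},\qquad -m<s<\tfrac32.$$

Set $L=\ln(x_0/ka)$. The values and $s$-derivatives at $m=2$, $s=\mp1$ give the exact identities

$$\int_0^\infty\!\frac{J_2}{\rho^2}\,d\rho=\frac k3,\qquad\int_0^\infty\!\frac{J_2}{\rho^2}\ln\frac\rho a\,d\rho=\frac{kL}3,\qquad\int_0^\infty\! J_2\ln\frac\rho a\,d\rho=\frac{L+\frac23}k.\tag{14}$$

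The normalized entrance s wave is

$$u=\frac{\ln(\rho/a)-\frac14p^2\rho^2[\ln(\rho/a)-1]+\dots}{\sqrt{\Lambda_a^2+\pi^2/4}},\qquad\Lambda_a=\tfrac12\ln\frac E{E_b}.$$

The overlap of its numerator with $J_2/\rho^2$ is $kL/3-p^2(L-\frac13)/4k$. When the threshold amplitude is tuned to zero, $L\simeq-p^2/2k^2$, and the overlap is $-p^2/12k$.

The two entrance d waves behave as $p^2\rho^2/8$. One exits with $|m|=4$ and has overlap $p^2/8k$. The other exits in the s wave with a phase shift $\delta_g$. Its overlap is $(p^2/8k)\cos\delta_g$, since $\int_0^\infty Y_0\,dx=0$. Dividing by the free overlap $k/3$ gives

$$\frac{\beta_{\rm 2D}}{\beta_{\rm free}}\simeq\left(\frac E{2\Delta}\right)^2\left[\frac9{64}(1+\cos^2\delta_g)+\frac1{4[\pi^2+\ln^2(E/E_b)]}\right].$$

The bracket is at most $0.307$. The 2D thermal average $\langle E^2\rangle=2(k_BT)^2$ then gives equation (6). For a narrow resonance, the energy dependence of $a$ can make the prefactor larger.

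### A single tunable level

Model the tuning by a term $\nu|\phi\rangle\langle\phi|$, where $\phi$ is a real, localized, closed-channel state. Set $c_j=\langle\phi|\psi^{(j)}\rangle$ and $\tau=\langle\phi|(1+GV)^{-1}G|\phi\rangle$ at $\nu=0$. Solving the rank-one equation gives

$$K_{21}(\nu)=K_{21}(0)+\frac{\nu c_1c_2}{1+\nu\tau}.$$

For generic parameters this has one real zero, at any field in the window. It is the Fano zero of Refs. [7, 8]. Results 2 and 3 do not use this model.

### Discussion of the idealizations

**Symmetry.** We assume a harmonic, spin-independent trap, a field normal to the layer and pure circular polarization. A tilted field or impure polarization opens further channels. Polarization impurity was the suspected cause of excess loss below 100 mG in Ref. [5], so it would have to be reduced.

**Photon scattering.** A colliding pair has a bright admixture. For linewidth $\Gamma$ and detuning $\delta_L$, we estimate the resulting loss by setting $q\to q(1-i\Gamma/2\delta_L)$ in $S_{11}=(\Lambda_a+i\pi/2)/(\Lambda_a-i\pi/2)$. To first order, the loss probability is at most

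$$\frac4\pi\,\frac{\Gamma}{\delta_L}\,\frac{\partial\ln a}{\partial\ln q}.$$

It decreases with detuning at fixed $q$. To be negligible in the example at 100 nK, it must be below about $2\times10^{-5}$.

## Supplementary Information

We prove Results 2 and 3. The use of compact integral equations in weighted spaces is standard in threshold scattering theory, for example in Ref. [13].

### Norms and kernels

Write $\langle\rho\rangle=1+\rho$ and $\lambda=\ln(2+\rho)$. Let $|\psi|(\rho)$ be the norm in channel space, root-mean-square averaged over the polar angle. Let $X$ be the Banach space of continuous functions with norm $\sup_\rho\langle\rho\rangle^{-1/4}|\psi|$.

Our assumptions give $\|\nabla^jV\|\le C\langle\rho\rangle^{-3-j}$ for $j\le2$. Thus $V\psi=O(\langle\rho\rangle^{-11/4})$ for $\psi\in X$.

**Kernel bounds.** For small $p$, uniformly in $k$,

$$|f_1|\le1,\qquad|g_1|\le C(1+|\ln\rho|),\qquad|G_2|\le C(\rho_</\rho_>)^{1/2}.\tag{S1}$$

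The bound on $g_1$ follows from its series when $p\rho\le1$, and from $|\ln p|\le\ln\rho$ otherwise. For $G_2$, take $x\le y$. If $y\le1$, then $|J_2(x)Y_2(y)|\le C(x/y)^2$. If $y\ge1$, use $|J_2(x)|\le Cx^{1/2}$ and $|Y_2(y)|\le Cy^{-1/2}$. As $k\to0$, $G_2\to\frac14(\rho_</\rho_>)^2$.

In the closed channels $h-p^2\ge\kappa^2>0$, including at $\Delta=0$. The kernel of $G_c$ is therefore bounded in norm by $\mathcal K_0(\kappa|\boldsymbol\rho-\boldsymbol\rho'|)/2\pi$, with $\mathcal K_0$ the modified Bessel function. Hence $G_c$ preserves power-law and logarithmic bounds. By the resolvent identity, it is analytic in $q$, $\Delta$ and $p^2$.

**Compactness and continuity.** The operator $GV$ maps the unit ball of $X$ to functions that are $O(\lambda)$ and locally equicontinuous. Channels with thresholds above $h_{\max}$ contribute $O(1/h_{\max})$ in norm, and only finitely many channels remain. By the Arzelà–Ascoli theorem, $GV$ is compact.

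The open-channel kernels depend continuously on $p$ and $k$ on bounded regions, and (S1) makes the tails uniformly small. Thus $GV$ is norm-continuous, including at $p=0$ and $k=0$. Wherever $1+GV$ is injective, it has a uniformly bounded inverse nearby. There $K$ is continuous in all parameters and analytic in $q$.

### Proof of Result 2

**Invertibility at a crossing.** Set $\Delta=p=0$ and $q=q_0$. Normalize the bounded solution by $\psi_1\to1$. The function $\psi+GV\psi$ is a regular free solution with at most logarithmic growth, so it equals $c\,\mathbf e_1$. It follows that

$$\psi_1=c+\langle\mathbf e_1,V\psi\rangle\ln\rho+o(1).$$

Therefore $c=1$ and $\langle\mathbf e_1,V\psi\rangle=0$.

Suppose that $(1+GV)\eta=0$ with $\eta\in X$. By the symmetry of $G$ and $V$,

$$\langle\mathbf e_1,V\eta\rangle=\langle\psi+GV\psi,V\eta\rangle=\langle V\psi,\eta+GV\eta\rangle=0.$$

Thus $\eta$ is a bounded solution that vanishes at infinity. Uniqueness forces $\eta=0$. Hence $K$ exists at the crossing, with $\psi^{(1)}=\psi$ and $K_{11}=0$.

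**Sign change of the elastic amplitude.** Differentiating (12) with $\partial_qG_c=-G_cWG_c$ gives

$$\partial_qK_{11}=\langle\psi^{(1)},W\psi^{(1)}\rangle\ge0.\tag{S2}$$

At a crossing this is strictly positive, because of the bright admixture.

By the analytic Fredholm theorem, $K_{11}$ is meromorphic in $q>0$ as soon as $K$ exists at one point. By (S2), it increases from $-\infty$ to $+\infty$ between consecutive poles. Its zero in that interval is a crossing, unless $1+GV$ happens to be singular at the same point.

**Proof of equation (11).** Take $p=0$, $k$ small, and $q$ in a small complex disc about $q_0$. Then $\psi=\psi^{(1)}$ is uniformly bounded in $X$, so $F=V\psi=O(\langle\rho\rangle^{-11/4})$. Equation (12) gives

$$\psi=(1+K_{11}\ln\rho)\,\mathbf e_1+\zeta,$$

$$\zeta_1=\int_\rho^\infty\ln(\rho'/\rho)F_1\,\rho'd\rho',\qquad \zeta_2=-G_2F_2,\qquad \zeta_c=-G_cF_c.$$

The term $\zeta_1$ is $O(\rho^{-3/4})$ at infinity and logarithmic at the origin. By (S1),

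$$|\zeta_2|\le C\rho^{-1/2}\int_0^\infty\rho'^{3/2}\langle\rho'\rangle^{-11/4}d\rho'\le C'\rho^{-1/2}.$$

Also $\zeta_c=O(\langle\rho\rangle^{-11/4})$. Thus $|\zeta|\le C\rho^{-1/2}$ for all $\rho$, uniformly in $k$ and $q$.

Insert this decomposition into $K_{21}=\int J_2(k\rho)F_2\,\rho\,d\rho$. By (14), the dipolar tail acting on the logarithmic term gives

$$-\frac3J\int_0^\infty\frac{J_2(k\rho)}{\rho^2}(1+K_{11}\ln\rho)\,d\rho=-\frac kJ\left[1+K_{11}\ln\frac{x_0}k\right].$$

Since $|J_2(x)|\le Cx^{4/3}$, all other terms are bounded by

$$Ck^{4/3}\int_0^\infty\rho^{7/3}\left[\min(\rho^{-3},\rho^{-4})(1+|\ln\rho|)+\langle\rho\rangle^{-3}\rho^{-1/2}\right]d\rho.$$

The integrand is $O(\rho^{-2/3}|\ln\rho|)$ at zero and $O(\rho^{-7/6})$ at infinity. The integral converges, which proves (11) uniformly in the disc.

**Existence and uniqueness.** Let $A=-JK_{21}/k$, which is real for real $q$. Choose a closed interval centered on $q_0$, inside the disc, on which $\partial_qK_{11}>0$ at $k=0$. For small $k$, $K_{11}$ stays bounded away from zero at the two ends, with opposite signs. By (11), $A$ has opposite signs there too.

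Cauchy's estimate applied to the remainder in (11) gives

$$\partial_qA=(\partial_qK_{11})\ln(x_0/k)+O(k^{1/3})>0.$$

So $A$ has exactly one zero in the interval, and it is simple. By continuity in $p$, the sign change persists at small positive energy. Equation (10) gives $P_0=0$ at the resulting zero.

**Position.** At the threshold zero, (11) gives $K_{11}=-(1+o(1))/\ln(1/k)$, so $q_*\to q_0$. Using $\ln a=-1/K_{11}$, the same equation reads

$$K_{11}\ln(x_0/ka)=O(k^{1/3}).$$

This is equation (3). ∎

### Proof of Result 3

Fix a point of the window at which $K$ exists for $p=0$, with $K_{21}=0\ne K_{11}$. The zeros of Result 2 have these properties. The $\rho^{-3}$ tail prevents a direct expansion of (12) in $p^2$. We instead construct approximate solutions that carry no exit flux.

**A local correction.** Let $v=V_{11}$, and let $\perp$ denote all channels other than the first. On these channels, $h$ has a bounded inverse. Suppose that a scalar function $\eta$ satisfies

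$$|\eta|\le C\lambda\min(1,p^2\langle\rho\rangle^2),\qquad|\nabla^2\eta|\le Cp^2\lambda.\tag{S3}$$

Apply the interior gradient estimate on discs of radius $\langle\rho\rangle/2$ to the family of rotations of $\eta$, viewed as an $L^2$-valued function. It gives $|\nabla\eta|\le Cp^2\langle\rho\rangle\lambda$.

Set $\xi=-h^{-1}V_{\perp1}\eta$. Then $h\xi$ cancels $V_{\perp1}\eta$. By the product rule, $\nabla^2\xi$, $p^2\xi$ and $V\xi$ are all $O(p^2\langle\rho\rangle^{-3}\lambda)$. With $H$ now denoting the operator in (8),

$$(H-p^2)(\eta\,\mathbf e_1+\xi)=[(-\nabla^2+v-p^2)\eta]\,\mathbf e_1+O(p^2\langle\rho\rangle^{-3}\lambda).\tag{S4}$$

Moreover $\xi=O(\langle\rho\rangle^{-3}\lambda)$, so it carries no flux.

**Decay at the zero.** Let $\psi=\psi^{(1)}$ at $p=0$. Then $\psi_1=O(\lambda)$ and $\psi_1'=O(1/\rho)$. Both $F=V\psi$ and $\psi_c$ are $O(\rho^{-3}\lambda)$. Because $K_{21}=0$,

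$$\psi_2(\rho)=\int_\rho^\infty[f_2(\rho)g_2(\rho')-g_2(\rho)f_2(\rho')]\,F_2(\rho')\,\rho'd\rho'.\tag{S5}$$

Taking absolute values gives $\psi_2=O(\rho^{-2}\lambda)$. Hence $F_2=V_{21}\psi_1+O(\rho^{-5}\lambda)$, and the first term has derivative $O(\rho^{-4}\lambda)$. One integration by parts against the oscillating Bessel functions in (S5) then yields

$$\psi_\perp=O(\langle\rho\rangle^{-3}\lambda).\tag{S6}$$

**The s wave.** Put $\Sigma=V_{1\perp}\psi_\perp$. Let $u_p$ be the regular solution of $(-\nabla^2+v-p^2)u_p=-\Sigma$ with $u_p(0)=\psi_1(0)$. Then $u_0=\psi_1$, and

$$u_p=\psi_1(0)f_1+\int_0^\rho[g_1(\rho)f_1(\rho')-f_1(\rho)g_1(\rho')]\,(vu_p+\Sigma)\,\rho'd\rho'.$$

Grönwall's inequality and (S1) give $|u_p|\le C\lambda$. By dominated convergence, the coefficient $\alpha_p$ of $f_1$ at infinity tends to $\alpha_0=1$.

The difference $\eta=u_p-\psi_1$ obeys $\nabla^2\eta=v\eta-p^2u_p$, so

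$$\eta(\rho)=\int_0^\rho\ln(\rho/\rho')\,(v\eta-p^2u_p)\,\rho'd\rho'.$$

Grönwall's inequality now gives $|\eta|\le Cp^2\rho^2\lambda$. Thus (S3) holds. Since $(-\nabla^2+v-p^2)\eta=p^2\psi_1$, equations (S4) and (S6) show that $\Psi=\psi+\eta\,\mathbf e_1+\xi$ satisfies

$$Q:=(H-p^2)\Psi=O(p^2\langle\rho\rangle^{-3}\lambda).$$

Let $\Phi=(1+GV)^{-1}GQ$, which is $O(p^2)$ in $X$. Then $\Psi-\Phi$ is an exact regular solution. Its coefficients of $f_1$ and $f_2$ at infinity are $\alpha_p$ and $0$, so it equals $\alpha_p\psi^{(1)}$ at energy $p^2$. Its coefficient of $g_2$ is

$$\alpha_pK_{21}(p)=\int_0^\infty f_2\,(Q-V\Phi)_2\,\rho\,d\rho=O(p^2).$$

Equations (10) and (13) now give $P_0=O(p^4/\ln^2p)$.

**Kernels for the higher waves.** We treat all sectors with even $m\ne0$ together, using the outgoing Green's function $G^+$. Its entrance kernels are $\frac{i\pi}2J_{|m|}(p\rho_<)H^{(1)}_{|m|}(p\rho_>)$. Set $\sigma(\rho)=\min(1,p^2\rho^2)$. Then

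$$\sup_{m\ge2}\left|J_m(p\rho_<)H_m^{(1)}(p\rho_>)\right|\le C\,\frac{\sigma(\rho_<)}{\sigma(\rho_>)}.\tag{S7}$$

To check this, take $x\le y$ and use standard properties of Bessel functions [12].

- For $y\le1$, the series give $|J_m(x)H^{(1)}_m(y)|\le C(x/y)^m/m$.
- For $x\le1\le y$, use the previous case and the fact that $|H_m^{(1)}|$ is decreasing.
- For $x\ge1$, Graf's addition theorem identifies the product as a Fourier coefficient of $H_0^{(1)}(|x-ye^{i\varphi}|)$. Since $|H_0^{(1)}(t)|\le t^{-1/2}$ and $|x-ye^{i\varphi}|\ge y|\sin\varphi|$, it is at most $Cy^{-1/2}$.

The last argument holds for every order and all $x\le y$, so it also bounds the exit kernels. The sectors with large $|m|$ contribute uniformly little on bounded regions. This follows from the first bound for the entrance channel, and from the Riemann–Lebesgue lemma for the others. The earlier compactness and continuity arguments therefore apply to $G^+V$.

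Suppose that $(1+G^+V)\eta=0$ at $p=0$. Then $\mathrm{Im}\langle V\eta,G^+V\eta\rangle=0$, so all exit amplitudes vanish. In each sector, the analogue of (S5) gives $\eta_2=O(\rho^{-7/4})$. The entrance kernel is bounded by $C(\rho_</\rho_>)^2$. This gives first $\eta_1=O(\rho^{-3/4})$ and then, on iteration, $\eta_1=O(\rho^{-7/4})$. Each sector of $\eta$ is thus normalizable, and vanishes by hypothesis. Hence $(1+G^+V)^{-1}$ is uniformly bounded for small $p$.

**Sum over the higher waves.** The incoming wave in these sectors is $f=\cos(\mathbf p\cdot\boldsymbol\rho)-J_0(p\rho)$, with $|f|\le C\sigma$. Let $v_R$ equal $v$ for $\rho>R$ and zero otherwise. By (S7), $G_1^+v_R$ has norm $O(1/R)$ with respect to $\sup|\eta|/\sigma$. For a fixed large $R$, the equation

$$\eta=f-G_1^+v_R\eta$$

therefore has a solution with $|\eta|\le C\sigma$. It obeys $\nabla^2\eta=(v_R-p^2)\eta=O(p^2)$, so (S3) holds.

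Take $\Psi=\eta\,\mathbf e_1+\xi$. The first term on the right of (S4) is $(v-v_R)\eta$, which is $O(p^2)$ and has compact support. Thus again $Q=(H-p^2)\Psi=O(p^2\langle\rho\rangle^{-3}\lambda)$.

The exact scattering state is $\Psi-\Phi$, where $\Phi=(1+G^+V)^{-1}G^+Q$ is $O(p^2)$ in $X$. Its exit amplitudes are the overlaps of $(Q-V\Phi)_2$ with Bessel functions of modulus at most one. Minkowski's inequality gives

$$\Big(\sum_{m\ne0}P_m\Big)^{1/2}\le\pi\int_0^\infty|Q-V\Phi|\,\rho\,d\rho=O(p^2).$$

Together with the s-wave bound, this proves equation (5). ∎
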